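\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\CC}{\mathbb C}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\init}{\operatorname{in}}

\begin{document}

\title[Equivalence of the KW and DJKM constructions]{Equivalence of the Kac--Wakimoto and DJKM constructions for arbitrary simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kac--Wakimoto (KW) and Date--Jimbo--Kashiwara--Miwa (DJKM) constructions of integrable hierarchies are known to agree in a number of cases that admit free fermions. We prove that they agree on the vacuum module for every simple Lie algebra $\g$ and every positive integer level $k$, with the fermions replaced by any nontrivial primary field. The only exception is $(\g,k)=(E_8,1)$, where no such field exists. Two of the infinitely many DJKM equations always suffice, and the first one alone suffices if and only if the conformal weight of the field is not $1/2$. In particular, each of the principal hierarchies of types $E_6$ and $E_7$ is equivalent to one explicit residue identity that involves only shifts of the tau function. For every affine Lie algebra, including $E_8^{(1)}$ and the twisted ones, and every integrable highest weight module, we also eliminate the term $c\otimes d+d\otimes c$ from the KW equation. Lax operators and wave functions are then expressed through the tau function.\\
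\textbf{Keywords}: Kac--Wakimoto construction; Date--Jimbo--Kashiwara--Miwa construction; exceptional affine Lie algebras; intertwining operators; bilinear equations; Lax equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two standard ways to obtain Hirota bilinear equations from a highest weight representation of an affine Lie algebra. The method of Date, Jimbo, Kashiwara and Miwa (DJKM) \cite{DJKM,JM} applies the modes of $\psi^+(z)\otimes\psi^-(z)$, where $\psi^\pm$ are free fermions, to the tensor square of a tau function. It has been worked out for the classical Lie algebras and the conjugacy classes of their Weyl groups; see Kac and van de Leur \cite{KvL}. The method of Kac and Wakimoto (KW) \cite{KW} uses the Casimir operator instead, and so covers the exceptional algebras as well.

The price of this generality is the term $c\otimes d+d\otimes c$ of the Casimir operator, which becomes an Euler operator in the times. Because of it, the KW equation is not an orthogonality relation between wave functions, whereas the DJKM equations are. Hollowood and Miramontes \cite{HM} obtained zero curvature equations from the group orbit of the highest weight vector. The passage from the KW bilinear equation itself to wave functions and Lax equations is raised as an open problem by Dang, Li, Zhang and Cheng \cite{DLZC}, who propose to find an equivalent DJKM construction.

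Such an equivalence is proved in \cite{DLZC} for the homogeneous and principal realizations of $\widehat{sl}_2$ at level one. Cheng and Milanov \cite{CM} proved it for the principal realization in type $D$, making precise an observation of Liu, Wu and Zhang \cite{LWZ}. Both proofs write the Casimir operator as a sum of products of fermionic operators. A substitute for the fermions is provided by intertwining operators \cite{GKLMM,KKL}. Golenishcheva-Kutuzova and Lebedev \cite{GL} bosonized the resulting operator $S(z)=\sum_m S_{(m)}z^{-m-1}$ at level one in types $A$, $D$, $E_6$ and $E_7$. Points of the orbit satisfy $S_{(m)}(\tau\otimes\tau)=0$ for $m\geq0$, because $S(z)$ commutes with the group. We know of no proof of the converse outside the fermionic cases, and \cite[Remark 3.1]{GL} leaves open whether different modes give equivalent hierarchies.

Here we prove the converse in a sharp form. For the vacuum module of any simple $\g$ at any level $k\geq1$, and any nontrivial primary field, of conformal weight $\Delta$, Theorem \ref{main} gives
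\[
\Omega_{KW}(\tau\otimes\tau)=0\iff
\begin{cases}
S_{(0)}(\tau\otimes\tau)=0,&\Delta\neq\frac12,\\
S_{(0)}(\tau\otimes\tau)=S_{(1)}(\tau\otimes\tau)=0,&\Delta=\frac12,
\end{cases}
\]
and for $\Delta=\frac12$ the second equation cannot be omitted. This covers $E_6$, $E_7$, $F_4$ and $G_2$ at all levels and $E_8$ at levels $k\geq2$, in every realization. Even for $\widehat{sl}_2$ it strengthens \cite{DLZC}, where all $m\geq0$ are imposed. The proof does not factorize the Casimir operator. It reduces the question to the linearized equation at the highest weight vector, which can be solved completely. The same method removes the Euler term for all affine algebras and all integrable highest weights (Theorem \ref{universal}).

Section 2 reviews the KW hierarchy and gives the reduction to a linear problem. Section 3 proves the equivalence and writes the DJKM equations in the homogeneous and principal realizations. Section 4 treats arbitrary affine algebras and the Lax equations. Section 5 contains conclusions and remaining questions.

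\section{Kac--Wakimoto hierarchy and the highest weight orbit}

This section fixes notation, for which we follow \cite{Kac}. We then give a criterion for a system of equations to have the same solutions as the KW hierarchy.

Let $\hg$ be an affine Kac--Moody algebra, twisted or not, with Cartan subalgebra $\widehat\h$ and Chevalley generators $e_i,f_i$. We identify $\widehat\h$ with its dual by the normalized invariant form $(\cdot|\cdot)$. Let $V=L(\Lambda)$ be an integrable irreducible module of level $k>0$ with highest weight vector $v$. It carries a positive definite contravariant Hermitian form $H$ \cite[Theorem 11.7]{Kac}, which we normalize by $H(v,v)=1$.

Tau functions are taken in the completion $\overline V=\prod_{\beta}V_{\Lambda-\beta}$, where $\beta$ runs over the nonnegative integer combinations of simple roots. In a bosonic realization this means that formal power series are allowed. Tensor products are completed in the same way, and operators that are homogeneous for the weight grading extend to the completions. We order the $\beta$ first by height and then lexicographically. This is a well-ordering compatible with addition. For $\tau=\sum_\beta\tau_\beta\neq0$, let $\init(\tau)$ be the first nonzero component.

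Let $\{y_a\}$ and $\{y^a\}$ be dual bases of $\hg$ compatible with the root decomposition. The KW hierarchy is
\begin{equation}\label{KW}
\Omega_{KW}(\tau\otimes\tau)=0,\qquad \Omega_{KW}=\sum_a y_a\otimes y^a-(\Lambda|\Lambda).
\end{equation}
The operator $\Omega_{KW}$ commutes with the diagonal action of $\hg$, is self-adjoint, and annihilates $v\otimes v$.

A nonzero monomial $f_{i_1}\cdots f_{i_n}v$ has $(\Lambda|\alpha_{i_n})>0$. Hence
\begin{equation}\label{pos}
(\Lambda|\beta)>0\quad\text{whenever }\beta\neq0\text{ and }V_{\Lambda-\beta}\neq0 .
\end{equation}
Write $\hg=\m\oplus\mathfrak p$, where
\[
\m=\bigoplus_{(\Lambda|\alpha)<0}\hg_\alpha,\qquad
\mathfrak p=\widehat\h\oplus\bigoplus_{(\Lambda|\alpha)\geq0}\hg_\alpha .
\]
By \eqref{pos}, $\mathfrak p v=\CC v$. The map $y\mapsto yv$ is injective on $\m$, because $y'yv=(y'|y)(\Lambda|\alpha)v$ for $\alpha>0$, $y\in\hg_{-\alpha}$ and $y'\in\hg_\alpha$. Put
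\[
\mathcal T=\hg v=\CC v\oplus\m v,\qquad I=\mathcal T^\perp\subset V .
\]

Three groups will be used. The group $N=\exp\overline\m$ acts on $\overline V$. The group $G$ generated by $\exp(\CC e_i)$ and $\exp(\CC f_i)$ acts on $V$. Its subgroup $\widetilde W$ generated by the elements $\exp(f_i)\exp(-e_i)\exp(f_i)$ permutes the weight spaces through the Weyl group, so it acts on $\overline V$ too. All three preserve \eqref{KW}. Therefore every element of
\[
\mathcal O=\widetilde W\,N\,\CC v\subset\overline V
\]
solves \eqref{KW}. The next lemma adapts to $\overline V$ the familiar principle that invariant equations can be tested near the highest weight vector.

\begin{lemma}\label{criterion}
Let $\mathcal Z\subset\overline V$ be stable under multiplication by scalars, and assume that
\begin{enumerate}
\item[(a)] $\mathcal Z$ is stable under $N$ and $\widetilde W$, and $\mathcal Z\cap V$ is stable under $G$;
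\item[(b)] $\init(\tau)\in\mathcal Z$ for every nonzero $\tau\in\mathcal Z$;
\item[(c)] $\mathcal Z\cap(v+\overline I)=\{v\}$.
\end{enumerate}
Then $\mathcal Z=\mathcal O$, and every $\tau\in\mathcal Z$ with $\tau_0=v$ lies in $Nv$.
\end{lemma}

\begin{proof}
By (a) and (c), $\mathcal O\subset\mathcal Z$. Let $\tau\in\mathcal Z$ with $\tau_0=v$. For $y=\sum y_\beta\in\overline\m$ with $y_\beta\in\hg_{-\beta}$, the component $(e^{-y}\tau)_\beta$ equals $-y_\beta v$ plus an expression in $\tau$ and the $y_\gamma$ of smaller height. So the $y_\beta$ can be chosen recursively to make $e^{-y}\tau\in v+\overline I$. Then (a) and (c) give $\tau=e^yv$.

Now let $\tau\in\mathcal Z$ be any nonzero element. By (b), $x=\init(\tau)$ lies in $\mathcal Z\cap V$. Let $\mu$ be its weight. The span of $Gx$ is stable under all $e_i$ and $f_i$, so it equals $V$. Hence some $gx$ has a nonzero component along $v$. By the first paragraph $gx$ solves \eqref{KW}, and so does $x$.

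The component of $\Omega_{KW}(x\otimes x)=0$ in $V_\mu\otimes V_\mu$ gives $(\mu|\mu)=(\Lambda|\Lambda)$. A weight of $V$ with this property is conjugate to $\Lambda$ under the Weyl group \cite[Proposition 11.4]{Kac}. Thus $n\tau$ has a nonzero component along $v$ for some $n\in\widetilde W$, and the first paragraph gives $\tau\in\mathcal O$.
\end{proof}

\begin{lemma}\label{linKW}
Let $x\in I$ have weight $\Lambda-\beta$, and put $X=v\otimes x+x\otimes v$. If $\Omega_{KW}X\in v\otimes V+V\otimes v$, then $x=0$.
\end{lemma}

\begin{proof}
We have
\[
\Omega_{KW}(v\otimes x)=-(\Lambda|\beta)\,v\otimes x+\sum y_av\otimes y^ax,
\]
where the sum is over the negative root vectors $y_a$. Since $x\perp\hg v$, each $y^ax$ is orthogonal to $v$. So the sum lies in $v^\perp\otimes v^\perp$. The same holds for $x\otimes v$, and the hypothesis forces $\Omega_{KW}X=-(\Lambda|\beta)X$.

Suppose $x\neq0$. By \eqref{pos} and self-adjointness, $X$ is orthogonal to $\ker\Omega_{KW}$. Write $x=Pv$, where $P$ is a polynomial in the $f_i$ of weight $-\beta$. Then $P(v\otimes v)\in\ker\Omega_{KW}$ and $P(v\otimes v)-X\in v^\perp\otimes v^\perp$. Hence $0=H(P(v\otimes v),X)=2H(x,x)$, a contradiction.
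\end{proof}

The following is the version for $\overline V$ of the theorem of Peterson and Kac \cite{PK}.

\begin{proposition}\label{orbit}
The set of solutions of \eqref{KW} in $\overline V$ is $\mathcal O$. If $\tau$ is a solution with coefficients in a commutative $\CC$-algebra $R$ and $\tau_0=v$, then $\tau=e^yv$ for some $y\in\overline\m$ with coefficients in $R$.
\end{proposition}

\begin{proof}
Condition (a) of Lemma \ref{criterion} was noted above. Condition (b) holds because the first nonzero weight component of $\tau\otimes\tau$ is $\init(\tau)\otimes\init(\tau)$. For (c), let $\tau\in v+\overline I$ be a solution different from $v$, and put $x=\init(\tau-v)$. Then $v\otimes x+x\otimes v$ is a weight component of $\tau\otimes\tau$, which contradicts Lemma \ref{linKW}.

This argument and the recursion for $y$ use only $\CC$-linear maps between finite dimensional spaces, so they remain valid after tensoring with $R$.
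\end{proof}

\section{DJKM construction for untwisted affine Lie algebras}

We first recall the operator $S(z)$ and then prove its equivalence with the KW construction. After that the equations are rewritten as residue identities for tau functions.

\subsection{Primary fields and the DJKM operator}

Let $\g$ be simple, with Cartan subalgebra $\h$, highest root $\theta$, Weyl vector $\rho$ and dual Coxeter number $h^\vee$, and let $(\theta|\theta)=2$. In this section
\[
\hg=\g[z,z^{-1}]\oplus\CC c\oplus\CC d,\qquad V=L(k\Lambda_0)=\bigoplus_{r\geq0}V_r .
\]
We write $a_n=az^n$, and $L_n$ denotes the Sugawara operators, so that $L_0=r$ on $V_r$. Here $\m=z^{-1}\g[z^{-1}]$, and $\mathcal T$ is spanned by $v$ and the vectors $a_{-r}v$.

Fix a dominant integral weight $\lambda\neq0$ of $\g$ with $(\lambda|\theta)\leq k$. Such a weight exists unless $(\g,k)=(E_8,1)$. Let $U$ be the irreducible $\g$-module of highest weight $\lambda$; we regard $\g$ as a subspace of $\End U$. Let $M=\bigoplus_{r\geq0}M_r$ and $M'=\bigoplus_{r\geq0}M'_r$ be the integrable irreducible modules of level $k$ with $M_0=U$ and $M'_0=U^*$. On both top spaces $L_0$ acts by
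\[
\Delta=\frac{(\lambda|\lambda+2\rho)}{2(k+h^\vee)}>0 .
\]

The space $V$ is a vertex operator algebra and $M$ is a $V$-module \cite{FZ}. By skew symmetry \cite[Section 5.4]{FHL},
\[
\Phi(u,z)x=\sum_{m\in\mathbb Z}\Phi_{(m)}(u)x\,z^{-m-1}=e^{zL_{-1}}Y_M(x,-z)u,\qquad u\in U,\ x\in V,
\]
is an intertwining operator. In particular $\Phi_{(m)}(u)V_r\subset M_{r-m-1}$, $\Phi(u,z)v=e^{zL_{-1}}u$, and
\begin{align}
[a_n,\Phi_{(m)}(u)]&=\Phi_{(m+n)}(au),\label{cov}\\
[L_n,\Phi_{(m)}(u)]&=\big((\Delta-1)(n+1)-m\big)\Phi_{(m+n)}(u).\label{vir}
\end{align}
Put $L_{-1}^{(n)}=L_{-1}^n/n!$. Since $L_{-1}^{(n)}u=\Phi_{(-n-1)}(u)v$, relation \eqref{cov} gives
\begin{equation}\label{aux}
a_1L_{-1}^{(p)}u=L_{-1}^{(p-1)}au,\qquad
\Phi_{(n)}(u)\,a_{-p}v=-L_{-1}^{(p-n-1)}au,\qquad 0\leq n<p .
\end{equation}
Moreover $L_{-1}^{(n)}$ is injective on $U$, because $L_1L_{-1}^{(n)}u=(2\Delta+n-1)L_{-1}^{(n-1)}u$.

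Define $\Phi'$ in the same way from $M'$. Let $\{u_i\}$ and $\{u^i\}$ be dual bases of $U$ and $U^*$, and let $s=\sum_iu_i\otimes u^i$. Following \cite{GKLMM,GL}, the DJKM operator is
\[
S(z)=\sum_{m\in\mathbb Z}S_{(m)}z^{-m-1}=\sum_i\Phi(u_i,z)\otimes\Phi'(u^i,z).
\]
Each $S_{(m)}$ maps $V\otimes V$ to $M\otimes M'$ and is homogeneous for the weight grading. On tensor products, $a_n$ and $L_n$ act diagonally.

\begin{lemma}\label{basic}
Every $S_{(m)}$ commutes with all $a_n$. For $0\leq m<r$ we have $S_{(m)}(v\otimes v)=0$ and
\begin{equation}\label{SL}
S_{(m)}L_{-r}(v\otimes v)=\big(m+(2\Delta-1)(r-1)\big)L_{-1}^{(r-m-1)}s,
\end{equation}
where $L_{-1}^{(r-m-1)}s\neq0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{cov} and the $\g$-invariance of $s$. We have $S(z)(v\otimes v)=e^{zL_{-1}}s$, and the modes of $S(z)$ satisfy \eqref{vir} with $2\Delta$ in place of $\Delta$. This gives both formulas. The component of $L_{-1}^{(n)}s$ in $M_n\otimes M'_0$ is $\sum_iL_{-1}^{(n)}u_i\otimes u^i\neq0$.
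\end{proof}

\subsection{Equivalence with the Kac--Wakimoto construction}

\begin{lemma}\label{scalar}
If $D_0,D_1\in\End U$ satisfy $D_1a=aD_0$ for all $a\in\g$, then $D_0$ is a scalar.
\end{lemma}

\begin{proof}
Let $\{J_i\}$ and $\{J^i\}$ be dual bases of $\g$, and let $\chi$ be the scalar by which $\sum J_iJ^i$ acts on $U$. The hypothesis gives $\sum J_iD_0J^i=\chi D_1$ and $\sum J_iD_1J^i=\chi D_0$. Thus $D=D_0+D_1$ satisfies
\[
\sum_i[J_i,[J^i,D]]=2\chi D-2\sum_iJ_iDJ^i=0 .
\]
In a finite dimensional module the Casimir element annihilates only invariant vectors. By Schur's lemma, $D$ is a scalar $2\kappa$.

The hypothesis now says that $D_0-\kappa$ anticommutes with $\g$. It therefore commutes with $[\g,\g]=\g$ as well, so it vanishes on $\g U=U$.
\end{proof}

Put $J=\{0\}$ if $\Delta\neq\frac12$, and $J=\{0,1\}$ if $\Delta=\frac12$. The next lemma is the main step.

\begin{lemma}\label{linDJKM}
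The space $\mathcal K=\{x\in V: S_{(m)}(x\otimes v+v\otimes x)=0\text{ for }m\in J\}$ equals $\mathcal T$.
\end{lemma}

\begin{proof}
The space $\mathcal K$ is graded. By Lemma \ref{basic} it contains $\mathcal T$ and is stable under all $a_1$. Suppose that $\mathcal K\neq\mathcal T$, and take $x\in\mathcal K\cap V_r$ outside $\mathcal T$ with $r$ minimal. Then $r\geq2$, since $V_0\oplus V_1\subset\mathcal T$. By minimality there is a linear map $\varphi:\g\to\g$ with
\begin{equation}\label{phi}
a_1x=\varphi(a)_{1-r}\,v,\qquad a\in\g .
\end{equation}
If $r=2$, we may subtract a vector $b_{-2}v$ from $x$ and so assume that $x=\sum_jb^j_{-1}b^j_{-1}v$ with $b^j\in\g$.

\emph{Step 1.} For $0\leq n\leq r-1$, the component of $S_{(0)}(x\otimes v+v\otimes x)=0$ in $M_{r-1-n}\otimes M'_n$ is
\[
\sum_i\Phi_{(n)}(u_i)x\otimes L_{-1}^{(n)}u^i+\sum_iL_{-1}^{(r-1-n)}u_i\otimes\Phi'_{(r-1-n)}(u^i)x=0 .
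\]
The vectors $L_{-1}^{(n)}u^i$ are linearly independent, and so are the $L_{-1}^{(r-1-n)}u_i$. Hence there is $A_n\in\End U$, with transpose $A_n^t$, such that for all $u\in U$ and $u^*\in U^*$
\begin{equation}\label{An}
\Phi_{(n)}(u)x=L_{-1}^{(r-1-n)}A_nu,\qquad
\Phi'_{(r-1-n)}(u^*)x=-L_{-1}^{(n)}A_n^tu^* .
\end{equation}
Apply $a_1$ to the first relation. By \eqref{cov}, \eqref{aux} and \eqref{phi},
\begin{equation}\label{rec}
\varphi(a)=A_{n+1}a-aA_n,\qquad 0\leq n\leq r-2 .
\end{equation}

\emph{Step 2.} We show that $A_1-A_0$ is a scalar $\kappa$.

If $r\geq3$, then \eqref{rec} for $n=0,1$ gives $(A_2-A_1)a=a(A_1-A_0)$, and Lemma \ref{scalar} applies.

If $r=2$ and $\Delta=\frac12$, then $1\in J$, and \eqref{An} gives
\[
0=S_{(1)}(x\otimes v+v\otimes x)=\sum_i(A_1-A_0)u_i\otimes u^i .
\]
So $A_1=A_0$.

Finally let $r=2$ and $\Delta\neq\frac12$. By \eqref{cov}, $\Phi_{(1)}(u)x=\sum_j(b^j)^2u$ and $\Phi'_{(1)}(u^*)x=\sum_j(b^j)^2u^*$. These two operators are transposes of each other, so \eqref{An} gives $A_0=-A_1$. We also have $L_1x=0$. Applying $L_1$ to $\Phi_{(0)}(u)x=L_{-1}A_0u$ and using \eqref{vir}, we get $2(\Delta-1)A_1=2\Delta A_0$. Hence $(2\Delta-1)A_1=0$, and $A_0=A_1=0$.

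\emph{Step 3.} Now \eqref{rec} reads $\varphi(a)=[A_0,a]+\kappa a$. Thus $a\mapsto[A_0,a]$ is a derivation of $\g$, and it equals $\operatorname{ad}b$ for some $b\in\g$. We have $a_1L_{-r}v=a_{1-r}v$ and $a_1b_{-r}v=[a,b]_{1-r}v$. So the vector
\[
x-\kappa L_{-r}v+b_{-r}v
\]
is annihilated by all $a_1$, and hence by the algebra $z\g[z]$ that they generate. It has positive degree and $V$ is irreducible, so it is zero.

It follows that $\kappa L_{-r}v\in\mathcal K$. But $L_{-r}v\notin\mathcal K$ by \eqref{SL}, used with $m=0$ if $\Delta\neq\frac12$ and with $m=1$ if $\Delta=\frac12$. Therefore $\kappa=0$ and $x=-b_{-r}v\in\mathcal T$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be any simple Lie algebra, $k\geq1$, and $\lambda\neq0$ a dominant integral weight with $(\lambda|\theta)\leq k$. For $\tau\in\overline{L(k\Lambda_0)}$ the following are equivalent:
\begin{enumerate}
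\item[(i)] $\Omega_{KW}(\tau\otimes\tau)=0$;
\item[(ii)] $S_{(m)}(\tau\otimes\tau)=0$ for all $m\geq0$;
\item[(iii)] $S_{(0)}(\tau\otimes\tau)=S_{(1)}(\tau\otimes\tau)=0$.
\end{enumerate}
The single equation $S_{(0)}(\tau\otimes\tau)=0$ has the same solutions as {\rm(i)} if and only if $\Delta\neq\frac12$.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}, the equation $S_{(m)}(\tau\otimes\tau)=0$ is preserved by $N$, $\widetilde W$ and $G$, and for $m\geq0$ it holds at $\tau=v$. So it holds on $\mathcal O$, and Proposition \ref{orbit} gives (i)$\Rightarrow$(ii). Clearly (ii)$\Rightarrow$(iii).

Let $\mathcal Z$ be the set of $\tau$ with $S_{(m)}(\tau\otimes\tau)=0$ for $m\in J$. We have just checked condition (a) of Lemma \ref{criterion}. The equations hold for each weight component of $\tau\otimes\tau$ separately, which gives (b). If $\tau\in\mathcal Z\cap(v+\overline I)$ and $\tau\neq v$, then for the same reason $\init(\tau-v)\in\mathcal K\cap I$. This space is zero by Lemma \ref{linDJKM}, which proves (c). Hence $\mathcal Z=\mathcal O$. So (iii) implies (i), and for $\Delta\neq\frac12$ the equation with $m=0$ alone implies (i).

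If $\Delta=\frac12$, then $[L_n,S_{(0)}]=(2\Delta-1)(n+1)S_{(n)}=0$. Therefore $\tau=e^{L_{-2}}v$ satisfies $S_{(0)}(\tau\otimes\tau)=0$. By \eqref{SL}, the component of $S_{(1)}(\tau\otimes\tau)$ in $U\otimes U^*$ is $s\neq0$, so $\tau$ does not satisfy (i).
\end{proof}

\begin{remark}
At level one the following choices are available.
\[
\begin{array}{c|ccccccc}
\g& sl_n& so_n& sp_{2n}&E_6&E_7&F_4&G_2\\ \hline
\dim U& n&n&2n&27&56&26&7\\
\Delta&\frac{n-1}{2n}&\frac12&\frac{2n+1}{4n+8}&\frac23&\frac34&\frac35&\frac25
\end{array}
\]
Here $n\geq5$ for $so_n$. In every other column one equation suffices.

A single mode with $m\geq2$ never suffices. Indeed, for $0\neq a\in\h$ the vector $\tau=a_{-1}v$ satisfies $S_{(m)}(\tau\otimes\tau)=0$ for degree reasons, while $S_{(1)}(\tau\otimes\tau)=(a\otimes a)s\neq0$. In particular, the hierarchies defined by different modes in \cite[Remark 3.1]{GL} are not all equivalent.
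\end{remark}

\begin{remark}\label{E8}
The exception $(E_8,1)$ cannot be avoided. In this case $V$ is the only integrable irreducible highest weight module of level one. Suppose that operators $\Phi_{(m)}(u)$ on $V$ satisfy \eqref{cov}, with $U$ irreducible and nontrivial. Then \eqref{cov} reduces all their matrix elements to those between $v$ and $v$. The latter are invariant functionals on $U$, so they vanish, and $\Phi=0$.
\end{remark}

\subsection{Homogeneous realization}

For the rest of Section 3, $\g$ is of type $A$, $D$, $E_6$ or $E_7$, and $k=1$. Then $\lambda$ is minuscule, so the weights of $U$ form one Weyl group orbit $W\lambda$. The bosonization follows \cite{GL}; we include the derivation in order to have the coefficients in closed form. We use the standard fact \cite[Section 14.5]{Kac} that an operator $\Gamma:\CC[t]\to\CC[[t]]$ with $[\partial_{t_j},\Gamma]=a_j\Gamma$ and $[t_j,\Gamma]=b_j\Gamma$ is given by
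\begin{equation}\label{vertex}
(\Gamma f)(t)=(\Gamma1)|_{t=0}\;e^{\sum a_jt_j}f(t-b).
\end{equation}

Let $Q$ be the root lattice, and let $\varepsilon:Q\times Q\to\{\pm1\}$ be bimultiplicative with $\varepsilon(\gamma,\gamma)=(-1)^{(\gamma|\gamma)/2}$. Then $V$ is the lattice vertex algebra $V_Q=\bigoplus_{\gamma\in Q}\CC[t]e^\gamma$, where $t=(t_1,t_2,\dots)$ and $t_n\in\h$. For $a\in\h$ and $n>0$, the operator $a_n$ differentiates in $t_n$ along $a$, and $a_{-n}=n(a|t_n)$. The modules are $M=V_{Q+\lambda}$ and $M'=V_{Q-\lambda}$, with $e^\gamma e^{\beta\pm\lambda}=\varepsilon(\gamma,\beta)e^{\gamma+\beta\pm\lambda}$. Write $\tau=\sum_{\gamma\in Q}\tau^\gamma(t)e^\gamma$ and $[z^{-1}]\mu=(\mu z^{-n}/n)_{n\geq1}$.

\begin{proposition}\label{homog}
The equation $S_{(m)}(\tau\otimes\tau)=0$ says that for all $\alpha\in Q+\lambda$ and $\beta\in Q-\lambda$,
\begin{multline}\label{eqhom}
\Res_z\sum_{\mu\in W\lambda}\varepsilon(\mu-\lambda,\alpha+\beta)\,z^{m+(\mu|\alpha-\beta-2\mu)}e^{\sum_n(\mu|t'_n-t''_n)z^n}\\
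\times\tau^{\alpha-\mu}\big(t'-[z^{-1}]\mu\big)\,\tau^{\beta+\mu}\big(t''+[z^{-1}]\mu\big)=0 .
\end{multline}
\end{proposition}

\begin{proof}
The vector $\sum_\mu e^\mu\otimes e^{-\mu}$ is $\g$-invariant. Indeed, for a root $\gamma$ with $(\gamma|\mu)=-1$, the coefficient of $e^{\mu+\gamma}\otimes e^{-\mu}$ in its image under $e^\gamma_{(0)}$ is $\varepsilon(\gamma,\mu-\lambda)+\varepsilon(\gamma,\lambda-\mu-\gamma)=0$. So we may take this vector as $s$.

By the definition of $\Phi$,
\[
\Phi(e^\mu,z)e^\gamma\big|_{t=0}=\varepsilon(\gamma,\mu-\lambda)(-z)^{(\gamma|\mu)}e^{\gamma+\mu},
\]
and likewise for $\Phi'(e^{-\mu},z)$. Together with \eqref{cov} and \eqref{vertex}, this determines both fields. In the coefficient of $e^\alpha\otimes e^\beta$ in $S(z)(\tau\otimes\tau)$, the term indexed by $\mu$ has the sign
\[
\varepsilon(\alpha+\beta,\mu-\lambda)(-1)^{(\alpha+\beta|\mu)}=(-1)^{(\alpha+\beta|\lambda)}\varepsilon(\mu-\lambda,\alpha+\beta).
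\]
Dropping the factor that does not depend on $\mu$, we obtain \eqref{eqhom}.
\end{proof}

For $sl_2$, equation \eqref{eqhom} is the bilinear identity of the $1$--Toda hierarchy in \cite{DLZC}, after the $n$-th tau function is multiplied by $(-1)^{n(n-1)/2}$. Since $\Delta=\frac14$, its case $m=0$ implies all the others.

\subsection{Principal realization}

Let $h$ be the Coxeter number and $z=\zeta^h$. Let $e$ be the sum of the simple root vectors of $\g$, and let $\mathcal E=e+f_\theta$, where $f_\theta$ is a lowest root vector. The element $\mathcal E$ is regular semisimple, so its centralizer $\h'$ is a Cartan subalgebra. The principal Heisenberg algebra is spanned by $c$ and the elements
\[
p_j=\zeta^j\Ad(\zeta^{-\rho})T_j,\qquad T_j\in\h'.
\]
Here $j$ runs over the exponents of $\hg$ with multiplicity, and the $T_j$ are normalized by $[p_i,p_{-j}]=i\delta_{ij}c$. Each of $V$, $M$ and $M'$ is identified with $\CC[t_j:j>0]$, with $p_j=\partial_{t_j}$, $p_{-j}=jt_j$ and highest weight vector $1$ \cite[Chapter 14]{Kac}.

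Let $\Pi$ be the set of weights of $\h'$ in $U$, and let $\ell=2(\lambda|\rho)$. For $\mu\in\Pi$ put
\[
\xi_\mu(t,\zeta)=\sum_{j>0}\mu(T_j)t_j\zeta^j,\qquad
[\zeta^{-1}]_\mu=\Big(\frac{\mu(T_{-j})}{j\,\zeta^{j}}\Big)_{j>0},\qquad
\pi_\mu=\prod_{(\alpha|\mu)=1}\alpha(\mathcal E).
\]
The product is over roots of $(\g,\h')$ and has $\ell$ factors. Let $P_\mu$ be the projection of $U$ onto its $\h'$-weight line of weight $\mu$. Let $u_+$ and $u_-$ be highest and lowest vectors of $U$ with respect to $\h$, and let $u_+^*$ be the coordinate along $u_+$ in an $\h$-weight basis.

The next lemma is a variant of the hook formula for minuscule elements; compare \cite{Nak}.

\begin{lemma}\label{hook}
The number $\pi_\mu\langle u_+^*,P_\mu u_-\rangle$ does not depend on $\mu\in\Pi$.
\end{lemma}

\begin{proof}
Let $G_0$ be the simply connected group of $\g$, with maximal unipotent subgroups $N_\pm$. For regular $y\in\h$ there is a unique $n_y\in N_+$ with $\Ad(n_y)y=e+y$, and $n_y$ is a regular function of $y$ off the root hyperplanes. Put $F(y)=\langle u_+^*,n_y^{-1}u_-\rangle$.

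The covector $\omega=u_+^*\circ n_y^{-1}$ satisfies $\omega\circ(e+y)=\lambda(y)\omega$ and $\omega(u_+)=1$. So for generic $y$ we have $\omega(u)=\omega(eu)/(\lambda-\nu)(y)$ whenever $u$ has weight $\nu\neq\lambda$. Iterating, we find that $F$ is a linear combination of the functions $\prod_{i=1}^\ell(\lambda-\nu_i)(y)^{-1}$, where $\nu_1,\dots,\nu_\ell$ are distinct weights different from $\lambda$.

All weights lie on a sphere, so no two of the forms $\lambda-\nu$ are proportional. Hence $F$ is homogeneous of degree $-\ell$ and has only simple poles. A pole can occur only if $\lambda-\nu$ is proportional to a root $\alpha$, and then $|\nu|=|\lambda|$ forces $(\alpha|\lambda)=\pm1$. Therefore $F(y)\prod_{(\alpha|\lambda)=1}\alpha(y)$ is a polynomial of degree zero, that is, a constant.

Given $\mu$, choose $g\in G_0$ with $\Ad(g)\h=\h'$ and $gu_+\in P_\mu U$, and let $y=\Ad(g)^{-1}\mathcal E$. Then $\pi_\mu=\prod_{(\alpha|\lambda)=1}\alpha(y)$. Let $\mathfrak b_-$ be the negative Borel subalgebra. By Kostant's theorem \cite[Theorem 1.2]{Kos}, two elements of $e+\mathfrak b_-$ that are conjugate under $G_0$ are conjugate under $N_-$. So $\mathcal E=\Ad(nn_y)y$ for some $n\in N_-$.

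The element $g^{-1}nn_y$ centralizes $y$, so it lies in the maximal torus. Hence $P_\mu=nn_y\,(u_+\otimes u_+^*)\,n_y^{-1}n^{-1}$. Since $N_-$ fixes $u_-$ and $u_+^*$, while $N_+$ fixes $u_+$, we get $\langle u_+^*,P_\mu u_-\rangle=F(y)$.
\end{proof}

\begin{proposition}\label{princ}
The equation $S_{(m)}(\tau\otimes\tau)=0$ is
\begin{equation}\label{eqpr}
\Res_\zeta\,\zeta^{h(m+1)-\ell-1}\sum_{\mu\in\Pi}\frac{e^{\xi_\mu(t'-t'',\zeta)}}{\pi_\mu}\,
\tau\big(t'-[\zeta^{-1}]_\mu\big)\,\tau\big(t''+[\zeta^{-1}]_\mu\big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\{w_\mu\}$ be an $\h'$-weight basis of $U$, with dual basis $\{w^\mu\}$. By \eqref{cov}, the field $\Phi_\mu=\Phi(\zeta^{-\rho}w_\mu,\zeta^h)$ satisfies $[p_j,\Phi_\mu]=\mu(T_j)\zeta^j\Phi_\mu$ for all $j$. The coefficient of $u_+$ in $\Phi_\mu v$ is $\zeta^{-\ell/2}\langle u_+^*,w_\mu\rangle$. So \eqref{vertex} gives
\begin{equation}\label{Phimu}
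(\Phi_\mu f)(t)=\zeta^{-\ell/2}\langle u_+^*,w_\mu\rangle\,e^{\xi_\mu(t,\zeta)}f\big(t-[\zeta^{-1}]_\mu\big).
\end{equation}
The same formula holds for $\Phi'(\zeta^{-\rho}w^\mu,\zeta^h)$, with $-\mu$ in place of $\mu$ and with the prefactor $\zeta^{-\ell/2}\langle w^\mu,u_-\rangle$.

By invariance, $s=\sum_\mu\zeta^{-\rho}w_\mu\otimes\zeta^{-\rho}w^\mu$. So the term of $S(\zeta^h)$ indexed by $\mu$ has the prefactor $\zeta^{-\ell}\langle u_+^*,P_\mu u_-\rangle$. By Lemma \ref{hook} this is a fixed multiple of $\zeta^{-\ell}/\pi_\mu$, and the multiple is nonzero because $S(z)\neq0$. It remains to take the coefficient of $\zeta^{-h(m+1)}$.
\end{proof}

For $sl_2$, equation \eqref{eqpr} is the bilinear identity of the KdV hierarchy in \cite{DLZC}. For $E_6$ we have $(h,\ell,\Delta)=(12,16,\frac23)$, and for $E_7$ we have $(h,\ell,\Delta)=(18,27,\frac34)$. Theorem \ref{main} now gives the following.

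\begin{corollary}\label{E67}
A series $\tau\in\CC[[t]]$ solves the principal KW hierarchy of type $E_6$ or $E_7$ if and only if
\[
\Res_\zeta\,\zeta^{-q}\sum_{\mu\in\Pi}\frac{e^{\xi_\mu(t'-t'',\zeta)}}{\pi_\mu}\,
\tau\big(t'-[\zeta^{-1}]_\mu\big)\,\tau\big(t''+[\zeta^{-1}]_\mu\big)=0 .
\]
Here $q=5$ and $|\Pi|=27$ for $E_6$, while $q=10$ and $|\Pi|=56$ for $E_7$.
\end{corollary}

\section{Arbitrary affine Lie algebras and Lax equations}

We return to an arbitrary affine algebra $\hg$ and an arbitrary integrable $V=L(\Lambda)$ of level $k>0$. Although Remark \ref{E8} shows that a DJKM operator need not exist, the Euler term can always be removed. After proving this we turn to the Lax equations.

\subsection{Elimination of the term $c\otimes d+d\otimes c$}

Choose $d\in\widehat\h$ with $(c|d)=1$ and $(d|d)=0$. Let $\{x_a\}$ and $\{x^a\}$ be dual homogeneous bases of the loop part $(\CC c+\CC d)^\perp$, and put $\Omega^\circ=\sum_ax_a\otimes x^a$. Then
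\begin{equation}\label{split}
\Omega_{KW}=\Omega^\circ+c\otimes d+d\otimes c-(\Lambda|\Lambda).
\end{equation}

\begin{theorem}\label{universal}
An element $\tau\in\overline V$ solves the KW hierarchy if and only if
\begin{equation}\label{eta}
\Omega^\circ(\tau\otimes\tau)=\tau\otimes\eta+\eta\otimes\tau\quad\text{for some }\eta\in\overline V .
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal Z$ be the set defined by \eqref{eta}. Since $c$ acts by a scalar, \eqref{split} shows that $\mathcal Z$ is also the set of $\tau$ for which
\begin{equation}\label{eta2}
\Omega_{KW}(\tau\otimes\tau)=\tau\otimes\eta+\eta\otimes\tau
\end{equation}
holds with some $\eta$. By Proposition \ref{orbit}, it is enough to verify the conditions of Lemma \ref{criterion}.

(a) The groups $N$ and $\widetilde W$ act on pairs $(\tau,\eta)$ and preserve \eqref{eta2}. If $0\neq\tau\in V$, contracting one factor of \eqref{eta2} with $\tau$ by means of $H$ shows that $\eta\in V$. So $G$ acts on such pairs too.

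(b) Let $\init(\tau)=\tau_\beta$. If $\eta\neq0$ and $\init(\eta)=\eta_\gamma$, then the first component on the right of \eqref{eta2} is $\tau_\beta\otimes\eta_\gamma+\eta_\gamma\otimes\tau_\beta\neq0$. The left side has no component before $2\beta$, so $\gamma$ does not precede $\beta$. In all cases, the component $2\beta$ of \eqref{eta2} is the same equation for the pair $(\tau_\beta,\eta_\beta)$.

(c) Clearly $v\in\mathcal Z$. Suppose that $\tau\in v+\overline I$ satisfies \eqref{eta2} and $\tau\neq v$. Let $x=\init(\tau-v)$ have weight $\Lambda-\beta$. The highest component of \eqref{eta2} gives $\eta_0=0$. Its component $\beta$ then reads
\[
\Omega_{KW}(v\otimes x+x\otimes v)=v\otimes\eta_\beta+\eta_\beta\otimes v ,
\]
which contradicts Lemma \ref{linKW}.
\end{proof}

The unknown $\eta$ is easy to eliminate. Suppose that $\overline V=\CC[[t]]$, as in the principal realization of the basic module of a simply laced or twisted affine algebra. For $\tau(0)\neq0$ define
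\[
w(t)=\sum_a\frac{(x_a\tau)(t)}{\tau(t)}\,x^a .
\]

\begin{corollary}\label{orth}
A series $\tau\in\CC[[t]]$ with $\tau(0)\neq0$ solves the KW hierarchy if and only if
\[
\big(\partial_{t'_i}w(t')\,\big|\,\partial_{t''_j}w(t'')\big)=0\quad\text{for all }i,j .
\]
\end{corollary}

\begin{proof}
The series $(w(t')|w(t''))$ is symmetric, and it equals $\Omega^\circ(\tau\otimes\tau)/(\tau(t')\tau(t''))$. Condition \eqref{eta} says that it has the form $f(t')+f(t'')$. This holds exactly when its mixed second derivatives vanish.
\end{proof}

The invariant form on a loop algebra is a residue. So Corollary \ref{orth} is a residue orthogonality relation, valid in particular for $E_8^{(1)}$, $E_6^{(2)}$ and $D_4^{(3)}$.

\subsection{Lax equations and wave functions}

Let $\{p_j\}$ be commuting elements of the positive nilpotent subalgebra of $\hg$, for example the positive part of a Heisenberg subalgebra. Put $X(t)=\sum_jt_jp_j$, and let $v^*$ be the coordinate along $v$. For $\tau\in\overline V$ put $\tau(t)=\langle v^*,e^{X(t)}\tau\rangle$. In the principal realization this is $\tau$ itself. The subscripts $-$ and $+$ will denote the projections onto $\overline\m$ and $\mathfrak p$.

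The dressing argument below is that of \cite{HM}. We apply it to an arbitrary formal solution of the bilinear equations with $\tau(0)\neq0$, and we give the dressing operator explicitly.

\begin{proposition}\label{Lax}
Let $\tau$ solve the KW hierarchy, in any of the equivalent forms above, with $\tau(0)\neq0$. There is a unique $\Theta(t)\in N$ with coefficients in $\CC[[t]]$ such that
\begin{equation}\label{moment}
\Ad(\Theta(t))\Lambda=\sum_a\frac{\langle v^*,y_ae^{X(t)}\tau\rangle}{\tau(t)}\,y^a .
\end{equation}
The operators $\mathcal L_j=\Ad(\Theta^{-1})p_j$ and the wave function $\Psi=\Theta^{-1}e^{X(t)}$ satisfy
\begin{equation}\label{laxeq}
\partial_{t_i}\mathcal L_j=[(\mathcal L_i)_+,\mathcal L_j],\qquad \partial_{t_i}\Psi=(\mathcal L_i)_+\Psi .
\end{equation}
In the setting of Theorem \ref{main}, the matrix of $\Psi$ in $U$ is
\begin{equation}\label{sato}
\langle u^*,\Psi(t,z)u\rangle=\frac{\langle u^*,e^{X(t)}\Phi(u,z)\tau\rangle}{\tau(t)},
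\end{equation}
where $u^*\in U^*$ is extended by zero to the spaces $M_r$ with $r>0$.
\end{proposition}

\begin{proof}
The vector $e^{X(t)}\tau/\tau(t)$ solves \eqref{KW} over $\CC[[t]]$. By Proposition \ref{orbit} it equals $\Theta(t)v$ for some $\Theta(t)$. Since $v^*\circ\Theta=v^*$, we have for $y\in\hg$
\[
\langle v^*,y\Theta v\rangle=(\Ad(\Theta^{-1})y|\Lambda)=(y|\Ad(\Theta)\Lambda).
\]
This is \eqref{moment}. It determines $\log\Theta$ recursively by height, because $\operatorname{ad}\Lambda$ is invertible on $\m$.

Differentiating $e^{X(t)}\tau=\tau(t)\Theta v$ gives
\[
\mathcal L_iv=(\partial_{t_i}\log\tau)\,v+(\Theta^{-1}\partial_{t_i}\Theta)v .
\]
The map $y\mapsto yv$ is injective on $\overline\m$, so $\Theta^{-1}\partial_{t_i}\Theta=(\mathcal L_i)_-$. Together with $[\mathcal L_i,\mathcal L_j]=0$, this gives \eqref{laxeq}.

Finally, \eqref{cov} gives
\[
e^{X(t)}\Phi(u,z)\tau=\tau(t)\,\Phi(e^{X(t)}u,z)\Theta v=\tau(t)\,\Theta\,\Phi(\Psi(t,z)u,z)v .
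\]
Pair this with $u^*$ and use $u^*\circ\Theta=u^*$ and $\Phi(u,z)v=e^{zL_{-1}}u$ to obtain \eqref{sato}.
\end{proof}

In the principal realization take $u^*=u_+^*$ and $u=\zeta^{-\rho}w_\mu$. By \eqref{Phimu} and \eqref{sato}, the entries of the first row of $\Psi$ are, up to factors independent of $t$,
\[
e^{\xi_\mu(t,\zeta)}\,\frac{\tau\big(t-[\zeta^{-1}]_\mu\big)}{\tau(t)},\qquad\mu\in\Pi .
\]
Thus Sato's formula for the wave function holds in types $E_6$ and $E_7$, and Corollary \ref{E67} is the corresponding bilinear identity.

\section{Conclusions and Discussions}

The main results are Theorem \ref{main} and Theorem \ref{universal}. The first extends the equivalence of the KW and DJKM constructions from the fermionic cases of \cite{CM,DLZC} to every integrable vacuum module that admits a nontrivial primary field. It also shows that the first DJKM equation suffices exactly when $\Delta\neq\frac12$. For $E_6$ and $E_7$ this yields the single residue identity of Corollary \ref{E67}. The second theorem removes the Euler term for every affine algebra and every integrable highest weight.

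Two questions remain. For twisted algebras and general highest weights, our substitute for the DJKM equation becomes quartic in $\tau$ once $\eta$ is eliminated, and we have not determined when a bilinear one exists. Also, the Lax equations of Proposition \ref{Lax} are in matrix form. It would be interesting to derive scalar pseudo-differential Lax operators for $E_6$ and $E_7$ from Corollary \ref{E67}, as was done for type $D$ in \cite{LWZ}.

\end{document}
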